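\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dt}{D_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
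\title{\bfseries A short proof of global strong solvability\\ and exponential convergence for the planar\\ Navier--Stokes--Poisson system with general bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Wang and Zhang on the
two-dimensional compressible Navier--Stokes--Poisson system with Navier
slip conditions: global existence and uniqueness of strong solutions for
large data with vacuum, bounds uniform in time, and exponential
convergence to the hydrostatic state. Only the excess of the effective
viscous flux over the largest pressure is estimated. The density bound
then follows from one Osgood inequality, with no use of the hydrostatic
state or of any decay of the pressure. The primitive of the bulk viscosity
need only grow linearly, so the law $\lambda(\rho)=\rho$ is also covered.
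\end{abstract}

\section{Introduction and main results}

A viscous barotropic fluid of charge carriers, moving in its own electric
field, is governed by
\begin{equation}\label{model}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 \rho\dot u+\nabla P=\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u)+\rho\nabla\Phi,\\
 \Delta\Phi=\rho-b(x).
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ the velocity, $\Phi$ the potential,
and $P=\rho^\gamma$ with $\gamma>1$. The shear viscosity $\mu$ is a
positive constant, $\Dt=\partial_t+u\cdot\nabla$, and $\dot u=\Dt u$. The
fluid fills a smooth bounded connected domain $\Om\subset\mathbb R^2$, in
which holes are permitted.

Let $J(x_1,x_2)=(x_2,-x_1)$, $\nabla^\perp=J\nabla$, and
$\omega=\curl u=\nabla^\perp\cdot u$. Denote the outer normal by $n$, the
tangent $Jn$ by $\tau$, and the mean of $g$ over $\Om$ by $\bar g$. The
initial and boundary conditions are
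\begin{gather}
 \rho|_{t=0}=\rho_0,\qquad(\rho u)|_{t=0}=\rho_0u_0,\label{initial}\\
 u\cdot n=0,\qquad\omega=-\alpha\,u\cdot\tau,\qquad\partial_n\Phi=0
 \qquad\text{on }\partial\Om,\label{boundary}
\end{gather}
with $\bar\Phi=0$ and $0\le\alpha\in C^\infty(\partial\Om)$,
$\alpha\not\equiv0$. For the doping profile $b$ we assume
\begin{equation}\label{doping}
 b\in W^{1,q}(\Om),\quad 2<q<\infty,\qquad 0<b_-\le b\le b_+,\qquad
 \int_\Om\rho_0=\int_\Om b=M.
\end{equation}

Without the electric field, the large-data theory begins with
Vaigant--Kazhikhov~\cite{VK}, who treated $\lambda=\rho^\beta$ for
$\beta>3$. Huang--Li~\cite{HL} reached $\beta>4/3$ on the torus, and this
range was carried to simply and multiply connected domains by
Fan--Li--Li~\cite{FLL} and Fan--Jiang--Li~\cite{FJL}.
Fan--Jiang--Li--Lv~\cite{FJLL1,FJLL2} then covered all $\beta>1$ and some
nearly linear laws. The linear law was settled by
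Fan--Huang--Lei~\cite{FHL} on the torus, with bounds on finite time
intervals, and by Li--Liang--Ye~\cite{LLY} in the plane.

For system \eqref{model}, Du--Zhao~\cite{DZ} obtained global solutions in
simply connected domains when $\beta>4/3$. Wang--Zhang~\cite{WZ} allowed
holes and the viscosities of~\cite{FJLL2}, and proved uniform bounds and
exponential convergence. Their proof has two rounds. The first gives
bounds on finite intervals. In the second, a compactness argument brings
the solution near the hydrostatic state, the relative pressure is shown to
be integrable in time, and the estimates are repeated in relative form.
Each round uses elliptic estimates with explicit dependence on the
exponent and ends by counting density levels.

In this paper we prove their results in a single round. We assume
\begin{equation}\label{viscosity}
\begin{gathered}
 0\le\lambda\in C^1([0,\infty)),\qquad|r\lambda'(r)|\le C_\lambda(1+\lambda(r)),\\
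 \theta(r):=\int_1^r\frac{2\mu+\lambda(s)}s\,\mathrm ds\ge c_\lambda r\qquad(r\ge r_\lambda),
\end{gathered}
\end{equation}
with $C_\lambda,c_\lambda>0$ and $r_\lambda\ge2$. The hydrostatic state is
the solution of
\begin{equation}\label{steady}
 \nabla P_s=\rho_s\nabla\Phi_s,\quad P_s=\rho_s^\gamma,\quad
 \Delta\Phi_s=\rho_s-b,\quad\partial_n\Phi_s=0,\quad\bar\Phi_s=0;
\end{equation}
see Lemma~\ref{lem:steady}. Integrals and function spaces are taken over
$\Om$ unless indicated, and $\|\cdot\|_p$ is the norm of $L^p$.

\begin{definition}[Strong solution]
A global strong solution is a triple $(\rho,u,\Phi)$ with $\rho\ge0$ that
satisfies \eqref{model} almost everywhere and
\eqref{initial}--\eqref{boundary} in the sense of traces, and such that,
for all $T>0$ and $1<r<q/(q-1)$,
\begin{equation}\label{class}
\left\{\begin{aligned}
 &\rho\in C([0,T];W^{1,q}),\qquad\rho_t\in L^\infty(0,T;L^2),\\
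 &u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^r(0,T;W^{2,q}),\\
 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\qquad\sqrt t\,u_t\in L^2(0,T;H^1),\\
 &\sqrt\rho\,u_t\in L^2(0,T;L^2),\qquad\rho u,\ \sqrt\rho\,u\in C([0,T];L^2),\\
 &\nabla\Phi\in C([0,T];W^{2,q}),\qquad\nabla\Phi_t\in L^\infty(0,T;H^1).
\end{aligned}\right.
\end{equation}
\end{definition}

\begin{theorem}[Global solution and uniform bounds]\label{thm1}
Assume \eqref{doping} and \eqref{viscosity}. Let $0\le\rho_0\in W^{1,q}$
and $u_0\in H^1$ with $u_0\cdot n=0$. Then
\eqref{model}--\eqref{boundary} has exactly one global strong solution.
With $\sigma=\min\{1,t\}$, it satisfies
\begin{equation}\label{uniform}
 \operatorname*{ess\,sup}_{t>0}\bigl(\|\rho\|_\infty+\|u\|_{H^1}^2+\sigma\|\sqrt\rho\,\dot u\|_2^2\bigr)
 +\int_0^\infty\bigl(\|\sqrt\rho\,\dot u\|_2^2+\sigma\|\nabla\dot u\|_2^2\bigr)\,\mathrm dt\le C,
\end{equation}
where $C$ depends only on $\Om,\alpha,\mu,\gamma,M,b_+$, the constants in
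\eqref{viscosity}, and upper bounds for $\max_{[0,2]}\lambda$,
$\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$.
\end{theorem}

\begin{theorem}[Large-time behavior]\label{thm2}
For this solution put $G=(2\mu+\lambda(\rho))\diver u-(P-P_s)$. For
$1\le p<\infty$ and $t\ge1$,
\begin{gather}
 \|\rho-\rho_s\|_p+\|u\|_{W^{1,p}}+\|\nabla(\Phi-\Phi_s)\|_{W^{1,p}}\le C_pe^{-c_pt},\label{decay1}\\
 \|\sqrt\rho\,\dot u\|_2+\|\sqrt\rho\,u_t\|_2+\|G\|_{H^1}+\|\omega\|_{H^1}
 +\Bigl(\int_t^\infty\|\dot u\|_{H^1}^2\Bigr)^{1/2}\le Ce^{-ct}.\label{decay2}
\end{gather}
The constants depend on the quantities in Theorem~\ref{thm1} and on
$q,b_-,\|b\|_{W^{1,q}}$. If $\min\rho_0>0$, then $\inf_{t,x}\rho>0$ and,
for $t\ge1$,
\begin{equation}\label{decay3}
\begin{aligned}
 &\|\rho-\rho_s\|_{W^{1,q}}+\|\rho_t\|_q+\|u\|_{H^2}+\|u_t\|_2+\|\nabla(\Phi-\Phi_s)\|_{W^{2,q}}\\
 &\qquad+\int_t^\infty\bigl(\|u\|_{W^{2,q}}^2+\|u_t\|_{H^1}^2+\|\nabla u\|_\infty\bigr)\le Ce^{-ct},
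\end{aligned}
\end{equation}
with constants depending also on $\|\rho_0\|_{W^{1,q}}$ and $\min\rho_0$.
Estimate \eqref{decay2} and the pointwise bounds on time derivatives are
meant for almost every $t$. If $\rho_0$ vanishes somewhere in
$\overline\Om$, then so does $\rho(t)$ for every $t\ge0$. In that case
$\|\rho(t)-\rho_s\|_\infty\ge\min\rho_s$ and, for $2<r\le q$ and
$0\le\eps<1$,
\begin{equation}\label{vacuum}
 \|\nabla\rho(t)\|_r\ge C_r^{-1}e^{c_rt},\qquad
 |\{\rho(t)\le\eps\rho_s\}|\le C_\eps e^{-ct}\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{remark}[Comparison of hypotheses]
Theorems~1.1 and~1.2 of~\cite{WZ} have these conclusions under the further
assumptions that $\lambda\in C^2((0,\infty))$ and that
$\theta(r)\ge c_\lambda r[\log(e+r)]^a$ for large $r$, with $a>1/2$.
Condition \eqref{viscosity} also admits $\lambda(r)=r$.
\end{remark}

We now describe the proof. Let $h=2\mu+\lambda(\rho)$, let
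$F=h\diver u-P$ be the effective viscous flux, let $A^2$ be the viscous
dissipation, and let $R(t)$ be the running maximum of the density. Then
\[
 \theta(R)'\le\cU:=\bigl(\|(F,\omega)\|_\infty-R^\gamma\bigr)_+ .
\]
The flux is not integrable over $(0,\infty)$, but the excess $\cU$ is.
Three observations let us estimate it directly.

First, we replace the customary energy $\int(F^2/h+\mu\omega^2)$ by
$A^2-2\int(P\diver u+\rho u\cdot\nabla\Phi)$. Every error in its
derivative is at least quadratic in $u$ and is bounded by
$C(\cU+R^\gamma+A^2)A^2$. No Jacobian estimate and no weighted
interpolation of the flux is needed. Second, truncating $F$ at height
$R^\gamma$ shows that $\|\nabla u\|_4^4$ carries a factor $A^2$. So $A^2$,
which is integrable by the basic energy law, is the only Gronwall factor
in the acceleration estimate. Third, an inequality of Brezis--Wainger type
bounds $\cU$ at each time by a small multiple of the dissipation in these
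two estimates, plus $CA^2R\log R$. The $\cU$ from the first estimate can
then be absorbed, and
\[
 R(t)\le C+C\int_0^tA^2R\log R\,\mathrm ds .
\]
The hydrostatic state enters only in Theorem~\ref{thm2}, through a
time-independent inequality (Lemma~\ref{lem:static}).

Several ingredients are borrowed, and are proved again here. The two
energy estimates are of Hoff's type~\cite{Hoff}. The transported quantity
in Lemma~\ref{lem:moment} comes from~\cite{VK}. Its shifted truncation,
the commutator identity, and the strategy of bounding $\|F\|_\infty$ at a
cost $R\log R$ are due to~\cite{FJLL1,FJLL2}. The inequality for
$\theta(R)'$ and its use to control $\log\log R$ appear in~\cite{FHL}.
Moments that grow more slowly than any power of $R$, and the addition of a
small power of $R$ to the energy, appear in~\cite{LLY}. The arguments
of~\cite{FHL,LLY} use the customary energy and a separate analysis of the
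pressure in time. From~\cite{WZ} we take the tangent correction of $\dot u$
and the test field in Lemma~\ref{lem:static}. The standard steps in
Sections~\ref{ss:deriv}, \ref{ss:limit} and~\ref{ss:positive} also
follow~\cite{WZ}.

Section~\ref{s:prelim} contains the elliptic tools, and
Section~\ref{s:apriori} the a priori estimates. Theorem~\ref{thm1} is
proved in Section~\ref{s:exist} and Theorem~\ref{thm2} in
Section~\ref{s:decay}.

\section{Elliptic and transport estimates}\label{s:prelim}

\subsection{Elliptic estimates}

Let $V=\{v\in H^1:v\cdot n=0\}$, with dual $V'$. Fix smooth extensions to
$\overline\Om$ of $n$ and of $\ba=\alpha\tau$. For a vector field $f$, let
$\cN f$ be the mean-zero function with
$\int\nabla\cN f\cdot\nabla\chi=\int f\cdot\nabla\chi$ for all smooth $\chi$.

We use the planar Sobolev inequality
\begin{equation}\label{sobolev}
 \|g\|_p\le C\sqrt p\,\|g\|_{H^1}\qquad(2\le p<\infty)
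\end{equation}
and the classical theory of the Dirichlet and Neumann
problems~\cite{ADN,SS}. For $1<p<\infty$, $j\ge0$ and $v\in V$, the latter
gives
\begin{equation}\label{hodge}
 \|\cN f\|_{W^{1,p}}\le C_p\|f\|_p,\qquad
 \|v\|_{W^{j+1,p}}\le C_{j,p}\bigl(\|(\diver v,\curl v)\|_{W^{j,p}}+\|v\|_2\bigr).
\end{equation}
After the density has been bounded we also use the Beale--Kato--Majda
inequality: if $v\in V\cap W^{2,q}$, $\beta>0$ and
$\|(\diver v,\curl v)\|_\infty+\|v\|_{H^1}\le\beta$, then
\begin{equation}\label{BKM}
 \|\nabla v\|_\infty\le C_q\beta\log\bigl(e+\|v\|_{W^{2,q}}/\beta\bigr).
\end{equation}
It is a standard consequence of the BMO regularity of the same two
problems~\cite{CDS}; see also~\cite{FJL}.

For a bounded coefficient $h\ge\mu$, define on $V$
\[
 a_h(v,\zeta)=\int(h\diver v\diver\zeta+\mu\curl v\curl\zeta)
 +\mu\int_{\partial\Om}\alpha\,v\cdot\zeta .
\]
If $a_\mu(v,v)=0$, then $v_1-iv_2$ is holomorphic and vanishes on a
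boundary arc, so $v=0$. By \eqref{hodge} and Rellich's theorem,
\begin{equation}\label{coercive}
 \|v\|_{H^1}^2\le Ca_\mu(v,v)\le Ca_h(v,v)\qquad(v\in V).
\end{equation}

\begin{lemma}[Flux and vorticity]\label{lem:elliptic}
Let $j\in\{0,1\}$, $2\le p<\infty$, $u\in V\cap W^{j+1,p}$, $F\in L^2$ and
$f\in W^{j,p}$. Suppose that, with $\omega=\curl u$,
\[
 \int(F\diver\zeta+\mu\omega\curl\zeta)+\mu\int_{\partial\Om}\alpha\,u\cdot\zeta
 =-\int f\cdot\zeta\qquad(\zeta\in V).
\]
Then $\tilde\omega=\omega+\ba\cdot u$ vanishes on $\partial\Om$, and
\begin{equation}\label{fluxell}
 \|(\nabla F,\nabla\omega)\|_{W^{j,p}}\le C_p\bigl(\|f\|_{W^{j,p}}+\|u\|_{W^{j+1,p}}\bigr).
\end{equation}
In particular, if $\mu\le h\in H^2$, $g\in H^j$, and $u\in V$ solves
$a_h(u,\zeta)=\int g\cdot\zeta$ on $V$, then $u$ satisfies the slip
conditions and $\|u\|_{H^{j+2}}\le C(\|h\|_{H^2})\|g\|_{H^j}$.
\end{lemma}
\begin{proof}
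Put $\tilde f=f+\mu\nabla^\perp(\ba\cdot u)$. Taking
$\zeta=\nabla^\perp\chi$ with $\chi\in H^2\cap H_0^1$ gives
$\mu\int\tilde\omega\Delta\chi=-\int\tilde f\cdot\nabla^\perp\chi$. Hence
$\tilde\omega$ is the $H_0^1$ solution of
$\mu\Delta\tilde\omega=\curl\tilde f$. The Dirichlet estimates and
$\nabla F=f-\mu\nabla^\perp\omega$ give \eqref{fluxell}. For the last
claim take $F=h\diver u$ and use \eqref{coercive}, \eqref{fluxell} and
\eqref{hodge}, first with $j=0$ and then with $j=1$.
\end{proof}

\subsection{The commutator and logarithmic interpolation}

\begin{lemma}[Commutator \cite{FJLL1}]\label{lem:comm}
For $u\in V\cap H^2$ and $f\in H^2$ let
$\fC=u\cdot\nabla\cN f-\cN\partial_i(u_if)$. Then
$\|\fC\|_m\le C_m\|u\|_{H^1}\|f\|_m$ for $2<m<\infty$.
\end{lemma}
\begin{proof}
Let $\psi=\cN f$. Integrate by parts and use the definition of $\psi$ with
the test function $u\cdot\nabla\chi$:
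\begin{align*}
 \int\nabla\fC\cdot\nabla\chi
 &=\int\bigl[\nabla(u\cdot\nabla\psi)\cdot\nabla\chi+\nabla\psi\cdot\nabla(u\cdot\nabla\chi)
 -(f\cdot\nabla u)\cdot\nabla\chi\bigr]\\
 &=\int\bigl[(\nabla u+\nabla u^{\mathsf T})\nabla\psi-(\diver u)\nabla\psi-f\cdot\nabla u\bigr]\cdot\nabla\chi .
\end{align*}
In the last step the second derivatives combine into
$u\cdot\nabla(\nabla\psi\cdot\nabla\chi)$. By \eqref{hodge},
$\|\nabla\fC\|_{2m/(m+2)}\le C\|\nabla u\|_2\|f\|_m$. The mean of $\fC$ is
that of $u\cdot\nabla\psi$, so Sobolev's embedding completes the proof.
\end{proof}

The next lemma is a form of the Brezis--Wainger inequality~\cite{BW}.

\begin{lemma}[Logarithmic interpolation]\label{lem:log}
For $0<r_1<r_2<\infty$,
\[
 \|g\|_\infty\le C\Bigl(r_2^{-1}\|g\|_2+\sqrt{\log(r_2/r_1)}\,\|g\|_{H^1}+r_1^{1/2}\|g\|_{W^{1,4}}\Bigr).
\]
\end{lemma}
\begin{proof}
Extend $g$ to $\mathbb R^2$, and let $g_r$ be its mean over the disc of
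radius $r$ about $x$. The first term bounds $|g_{r_2}|$, and the third
bounds $|g(x)-g_{r_1}|$ by Morrey's inequality. For $0<s<1$, the means over
the circles of radii $sr_1$ and $sr_2$ differ by at most
\[
 \frac1{2\pi}\int_{sr_1<|y|<sr_2}\frac{|\nabla g(x+y)|}{|y|}\,\mathrm dy
 \le C\sqrt{\log(r_2/r_1)}\,\|g\|_{H^1}.
\]
Integration against $2s\,\mathrm ds$ bounds $|g_{r_1}-g_{r_2}|$.
\end{proof}

\section{Uniform a priori estimates}\label{s:apriori}

\subsection{Basic energy and the density maximum}

In this section $\lambda$ is smooth, and we consider a \emph{regular
solution} on $[0,S]$. This means a solution of
\eqref{model}--\eqref{boundary} with
\[
 \rho\in C([0,S];H^2),\qquad\min\rho>0,\qquad u\in L^2(0,S;H^3)\cap H^1(0,S;V).
\]
Then $u\in C([0,S];H^2)$. For a parameter $R_0\ge3$ put
\[
 R(t)=\max\Bigl\{R_0,\ \sup_{s\le t}\|\rho(s)\|_\infty\Bigr\}.
\]
The constants $c,C$ and the exponent $N$ may change from line to line.
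They depend only on the quantities listed in Theorem~\ref{thm1}, and not on
$S$ or $R_0$. We write
\begin{gather*}
 d=\diver u,\quad h=2\mu+\lambda(\rho),\quad F=hd-P,\quad U=(F,\omega),\quad Q=|u|^2+|\nabla u|^2,\\
 A^2=a_h(u,u),\qquad\ff(\zeta)=\ff_\rho(\zeta)=\int(P\diver\zeta+\rho\nabla\Phi\cdot\zeta).
\end{gather*}
The equations give
\begin{gather}
 \Dt\theta(\rho)+P=-F,\qquad\rho\dot u=\nabla F+\mu\nabla^\perp\omega+\rho\nabla\Phi,\label{strongform}\\
 \int\rho\dot u\cdot\zeta+a_h(u,\zeta)=\ff(\zeta)\qquad(\zeta\in V).\label{weakform}
\end{gather}
By \eqref{viscosity}, the values of $2\mu+\lambda$ on an interval $[r/2,r]$
are comparable. Hence
\begin{equation}\label{coeff}
 |\rho\lambda'|\le Ch\le CR^N,\qquad\rho+h\le C(1+\theta(\rho)_+),\qquad\theta(2r)-\theta(r)\ge\mu .
\end{equation}
Since $\Phi_t=-\cN(\rho u)$, the choice $\zeta=u$ yields
\begin{equation}\label{energyid}
 \ddt\int\Bigl(\frac12\rho|u|^2+\frac P{\gamma-1}+\frac12|\nabla\Phi|^2\Bigr)+A^2=0 .
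\end{equation}
With \eqref{coercive} and H\"older's inequality, this gives, for
$1\le p<\infty$,
\begin{equation}\label{basic}
\begin{gathered}
 \|\sqrt\rho\,u\|_2+\|\rho\|_\gamma+\|\nabla\Phi\|_2+\int_0^SA^2\le C,\\
 \|u\|_{H^1}\le CA,\qquad\int\rho|g|^p\le C_p\|g\|_{H^1}^p .
\end{gathered}
\end{equation}

Differentiating $u\cdot n=0$ along the boundary shows that
\[
 v=\dot u+\Gamma,\qquad\Gamma=\bigl((u\cdot\nabla n)\cdot u\bigr)n,
\]
belongs to $L^2(0,S;V)$. Note that $|\Gamma|\le C|u|^2$ and
$|\nabla\Gamma|\le CQ$. Set
\[
 z=\int\rho|v|^2,\qquad H=e+z,\qquad\cD=a_h(v,v),
\]
so that $z+\|v\|_{H^1}^2\le C\cD$.

\begin{proposition}[Uniform estimates]\label{prop}
Every regular solution satisfies
\begin{equation}\label{apriori}
 \sup_{[0,S]}\bigl(\|\rho\|_\infty+A^2+\sigma H\bigr)+\int_0^S(z+\sigma\cD)\le C,
\end{equation}
and \eqref{uniform} holds with $(0,S)$ in place of $(0,\infty)$.
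\end{proposition}

The proof occupies the rest of the section.

\begin{lemma}[Density maximum; compare \cite{FHL}]\label{lem:max}
The function $R$ is absolutely continuous, and almost everywhere
\[
 \theta(R)'\le\cU:=(\|U\|_\infty-R^\gamma)_+ .
\]
\end{lemma}
\begin{proof}
Integrating \eqref{strongform} along particle paths gives
$0\le\theta(R(t))-\theta(R(s))\le\int_s^t\|F\|_\infty$ for $s<t$. So $R$ is
absolutely continuous. Let $t$ be a Lebesgue point of $\|F\|_\infty$ with
$R'(t)>0$. Then $R(t)=\rho(t,x(t))$ for some particle path $x(\cdot)$.
Since $R(s)\ge\rho(s,x(s))$,
\[
 \theta(R(t))-\theta(R(s))\le\int_s^t\bigl(\|F(s')\|_\infty-P(s',x(s'))\bigr)\,\mathrm ds' .
\]
Divide by $t-s$ and let $s\uparrow t$.
\end{proof}

\subsection{A density moment}

\begin{lemma}[Slow growth of a moment]\label{lem:moment}
On $[0,S]$ one has $\|\ff\|_{V'}+\int h\le C\exp(C\sqrt{\log R})$.
\end{lemma}
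\begin{proof}
Fix $m=k+1\ge2\gamma$ with $1/\gamma+1/m<1$, and then $p\in(2,\gamma+1]$
with $2/p\ge1/\gamma+1/m$. Let $L^k_\rho$ be the Lebesgue space of the
measure $\rho\,\mathrm dx$. H\"older's inequality gives
\begin{equation}\label{holder}
 \|g\|_{L^k_\rho}\le\|\rho\|_m^{1/k}\|g\|_m,\qquad\|g\|_p^2\le C\|g\|_\gamma\|g\|_m .
\end{equation}
Put $Z=1+\|\theta(\rho)_+\|_{L^k_\rho}$. By \eqref{coeff},
$\|\rho\|_m^{1+1/k}=\|\rho\|_{L^k_\rho}\le CZ$ and $\int h\le CZ$. Also
$\|\ff\|_{V'}\le C(\|P\|_2+\|\rho\|_{2\gamma}\|\nabla\Phi\|_2)\le CZ^\gamma$.
It therefore suffices to bound $Z$.

\emph{Step 1: the transport equation.} Let $\psi=\cN(\rho u)$, and let
$\fC$ be as in Lemma~\ref{lem:comm} with $f=\rho u$. Applying $\cN$ to the
momentum equation in \eqref{strongform} gives
\begin{equation}\label{transport}
 \Dt(\theta(\rho)+\psi)+P=\bar P+K+\fC+B-\overline{hd},
\end{equation}
where $K=\cN(\rho\nabla\Phi)$ and $B=\mu\cN\nabla^\perp\omega$. Since
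$\tilde\omega\in H_0^1$, we have $B=-\mu\cN\nabla^\perp(\ba\cdot u)$, and so
$\|B\|_{H^1}\le CA$. Next, $(\overline{hd})^2\le CA^2\int h$, and
$\|\psi\|_\infty^2\le CA^2\|\rho\|_p^2\le CA^2Z$ because $p>2$. With
$\nu=m(1+\log R)$, inequality \eqref{sobolev} and $\|\rho\|_m\ge c$ give
\[
 \|\rho u\|_m\le R^{m/\nu}\|\rho\|_m^{1-m/\nu}\|u\|_\nu\le C\sqrt{\log R}\,A\|\rho\|_m .
\]
By Lemma~\ref{lem:comm} and \eqref{holder}, the function
$g=|\fC|+B^2+(\overline{hd})^2+\|\psi\|_\infty^2$ thus satisfies
\begin{equation}\label{source}
 \|g\|_{L^k_\rho}\le C\sqrt{\log R}\,A^2Z .
\end{equation}
The right side of \eqref{transport} is at most $C+\|K\|_\infty+g$.

\emph{Step 2: the pressure absorbs $C+\|K\|_\infty$.} For a constant
$r_0\ge1$ put
\[
 \varphi=(\theta(\rho)+\psi-\theta(2r_0))_+,\qquad\Pi=\int_{\{\varphi>0\}}\rho P .
\]
By \eqref{coeff}, $\psi\ge\mu$ where $\varphi>0$ and $\rho\le r_0$. Where
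$\varphi=0$ and $\rho\ge4r_0$, we have
$|\psi|\ge\theta(\rho)-\theta(2r_0)\ge\mu$, and hence
$\rho\le C_{r_0}|\psi|$. Split $\Om$ into $\{\rho\le4r_0\}$,
$\{\varphi>0\}$ and the rest. By \eqref{holder},
\[
 \|K\|_\infty\le C\|\rho\|_p\|\nabla\Phi\|_\infty\le C\|\rho\|_p^2
 \le Cr_0+C\Pi^{2/(\gamma+1)}+C_{r_0}\|\psi\|_\infty^2 .
\]
Let $\eps=\frac12(M+M^{1/k})^{-1}$. By Young's inequality, the right side
of \eqref{transport} is at most $C_1r_0+\eps\Pi+C_{r_0}g$, with $C_1$
independent of $r_0$. Fix $r_0$ with $r_0^\gamma\ge2C_1r_0$. Then
$C_1r_0\le P/2+C\psi^2$ on $\{\varphi>0\}$, so
\[
 \Dt\varphi+\tfrac12P\one_{\{\varphi>0\}}\le\eps\Pi+Cg .
\]
The flow preserves the measure $\rho\,\mathrm dx$. Hence
$X=1+\|\varphi\|_{L^1_\rho}+\|\varphi\|_{L^k_\rho}$ satisfies
\[
 X'+\tfrac12\Pi\le\eps(M+M^{1/k})\Pi+C\|g\|_{L^k_\rho},
\]
and the two terms containing $\Pi$ cancel.

\emph{Step 3: Gronwall's inequality.} The kinetic energy bound gives
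$\|\psi\|_{2m}\le C\|\rho u\|_{2m/(m+1)}\le C\|\rho\|_m^{1/2}$. Therefore
\[
 Z\le CX+\|\psi\|_{L^k_\rho}\le CX+CZ^{(k+2)/(2k+2)},
\]
and so $Z\le CX$. By \eqref{source}, $X'\le C\sqrt{\log R}\,A^2X$. Since
$X(0)\le C$ and $R$ is nondecreasing, \eqref{basic} completes the proof.
\end{proof}

\subsection{Energy and acceleration estimates}

\begin{lemma}[Bounds at a fixed time]
For $2\le p<\infty$ and almost every $t$,
\begin{gather}
 A^4\le CR^NH,\qquad\|U\|_2\le CR^N(1+A),\label{low}\\
 \|U\|_{H^1}\le C\sqrt R\,(\sqrt z+A^2)+CR,\label{UH1}\\
 \|u\|_{W^{1,p}}\le C_pR^N\sqrt H,\qquad\|U\|_{W^{1,p}}\le C_p\bigl(\|\rho v\|_p+R^N\sqrt H\bigr),\label{UWp}\\
 \|Q\|_2\le CR^NA\sqrt H.\label{Q}
\end{gather}
\end{lemma}
\begin{proof}
We have
$\int\rho|u|^3\le(\int\rho|u|^2)^{3/4}(\int\rho|u|^6)^{1/4}\le CA^{3/2}$.
So \eqref{weakform} with $\zeta=u$ gives
$A^2\le C(R^\gamma A+\sqrt z+A^{3/2})$. This and \eqref{coeff} prove
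\eqref{low}.

Lemma~\ref{lem:moment} gives $\int h\le CR$, hence
$|\bar F|\le C+C\sqrt R\,A$. Now \eqref{UH1} follows from \eqref{fluxell}
with $f=\rho(v-\Gamma-\nabla\Phi)$. By \eqref{hodge},
$\|u\|_{W^{1,p}}\le C_p(\|U\|_{H^1}+R^\gamma+A)$. This and
\eqref{fluxell} give \eqref{UWp}.

For \eqref{Q}, let $F_*=(|F|-R^\gamma)_+$. Then
$F_*\le h|d|\le F_*+2R^\gamma$, so
\[
 \|F_*\|_2\le CR^NA,\qquad\|F_*\|_{H^1}\le\|F\|_{H^1},\qquad d^4\le C(F_*^4+R^{2\gamma}d^2).
\]
Apply Ladyzhenskaya's inequality $\|g\|_4^2\le C\|g\|_2\|g\|_{H^1}$ to
$F_*$ and $\omega$. With \eqref{hodge}, we get
$\|u\|_{W^{1,4}}^4\le CR^NA^2(1+A^2+\|U\|_{H^1}^2)\le CR^NA^2H$.
\end{proof}

\begin{lemma}[Two differential inequalities]
The functions $E=A^2-2\ff(u)$ and $H$ are absolutely continuous, and
\begin{align}
 E'+z&\le C\int|U|Q+C(R^\gamma+A^2)A^2,\label{first}\\
 H'+\cD&\le CR^NA^2H.\label{second}
\end{align}
\end{lemma}
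\begin{proof}
Commuting derivatives gives
\begin{equation}\label{commute}
 |\diver v-\Dt d|+|\curl v-\Dt\omega|\le CQ .
\end{equation}

\emph{Proof of \eqref{first}.} Take $\zeta=v$ in \eqref{weakform}. We have
$\int\rho\dot u\cdot v\ge z/2-CA^4$ and
$|\int\rho\nabla\Phi\cdot\Gamma|\le CRA^2$. Since $\Gamma$ is normal on
$\partial\Om$, \eqref{commute} gives
\[
 \frac z2+\int(F\Dt d+\mu\omega\Dt\omega-\rho\nabla\Phi\cdot\dot u)+\mu\int_{\partial\Om}\alpha\,u\cdot\dot u
 \le C\int|U|Q+C(R+A^2)A^2 .
\]
The integrals on the left are
\begin{align*}
 \int F\Dt d&=\ddt\int\bigl(\tfrac12hd^2-Pd\bigr)-\int\bigl(\tfrac12(h-\rho\lambda')d^3+(\gamma-1)Pd^2\bigr),\\
 \int\omega\Dt\omega&=\frac12\ddt\int\omega^2-\frac12\int\omega^2d,\\
 \int\rho\nabla\Phi\cdot\dot u&=\ddt\int\rho u\cdot\nabla\Phi-\int\rho u\cdot\Dt\nabla\Phi,\\
 \int_{\partial\Om}\alpha\,u\cdot\dot u&=\frac12\ddt\int_{\partial\Om}\alpha|u|^2
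 -\frac13\int_{\partial\Om}(\partial_\tau\alpha)(u\cdot\tau)^3 .
\end{align*}
The time derivatives add up to $E'/2$. Since $h|d|\le|F|+R^\gamma$, the
first two remainders are bounded by $C\int|U|Q+CR^\gamma A^2$. The third is
bounded by
\[
 \|\rho u\|_2^2+R\|\nabla^2\Phi\|_\gamma\|u\|_{2\gamma/(\gamma-1)}^2\le CRA^2,
\]
and the fourth by $CA^3$. This proves \eqref{first}.

\emph{Proof of \eqref{second}.} Let
$\mathsf M_{ji}=d\,\delta_{ji}-\partial_ju_i$. Then
$\partial_i\mathsf M_{ji}=0$ and
$(\Dt+d)\nabla g=\nabla\Dt g+\mathsf M\nabla g$. Applying $\Dt+d$ to the
momentum equation gives, for $\zeta\in V$,
\begin{equation}\label{accel}
\begin{aligned}
 \langle\rho\Dt v,\zeta\rangle&+\int(\Dt F\diver\zeta+\mu\Dt\omega\curl\zeta)
 +\mu\int_{\partial\Om}\Dt(\ba\cdot u)\,\zeta\cdot\tau\\
 &=\int\zeta\cdot\bigl(\mathsf M\nabla F+\mu J\mathsf M\nabla\omega+\rho\Dt\nabla\Phi+\rho\Dt\Gamma\bigr).
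\end{aligned}
\end{equation}
To justify this, note that $U\in L^2(0,S;H^2)\cap H^1(0,S;L^2)$. Apply
$\partial_t$ to \eqref{weakform} and $u\cdot\nabla+d$ to
\eqref{strongform}, and use $u\cdot\nabla\tilde\omega=0$ on $\partial\Om$.
It follows that $v_t\in L^2(0,S;V')$. By the Lions--Magenes
lemma~\cite{LM}, $z$ is absolutely continuous and
$z'=2\langle\rho\Dt v,v\rangle$.

Take $\zeta=v$. Since $\Dt F=h\Dt d-\rho\lambda'd^2+\gamma Pd$,
\eqref{commute} gives
\[
 |\Dt F-h\diver v|+|\Dt\omega-\curl v|\le CR^N(Q+|d|).
\]
On the boundary, $|\Dt(\ba\cdot u)-\alpha v\cdot\tau|\le C|u|^2$. So the
left side of \eqref{accel} is at least
$z'/2+\cD-CR^N(\|Q\|_2+A+A^2)\|v\|_{H^1}$.

On the right, write $\omega=\tilde\omega-\ba\cdot u$ and integrate by parts
in the terms with $F$ and $\tilde\omega$. Only $F$ leaves a boundary term,
with the factor
$v_j\mathsf M_{ji}n_i=-(v\cdot\nabla u)\cdot n=(v\cdot\nabla n)\cdot u$.
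Hence
\begin{align*}
 \Bigl|\int v\cdot(\mathsf M\nabla F+\mu J\mathsf M\nabla\omega)\Bigr|
 &\le C\int\bigl((|F|+|\tilde\omega|)|\nabla u||\nabla v|+Q|v|\bigr)+C\int_{\partial\Om}|F||u||v|\\
 &\le CR^N\bigl(\|Q\|_2+A+A\|F\|_{H^1}\bigr)\|v\|_{H^1}.
\end{align*}
Finally,
$\|\Dt\nabla\Phi\|_2\le\|\rho u\|_2+\|u\|_4\|\nabla^2\Phi\|_4\le CRA$ and
$|\Dt\Gamma|\le C(|u||v|+|u|^3)$. So the last two terms contribute at most
$C(R^2A+A\sqrt z+A^3)\|v\|_{H^1}$. By \eqref{low}, \eqref{UH1} and
\eqref{Q}, every error is at most $CR^NA\sqrt{H\cD}$. Young's inequality
gives \eqref{second}.
\end{proof}

\begin{lemma}[Bounded density and an initial interval]\label{lem:cond}
\textup{(i)} If $\rho\le R_*$ on $[0,S]$, where $R_*\ge3$, then
Proposition~\ref{prop} holds with a constant $C_*$ that depends also on
$R_*$.

\textup{(ii)} There is $t_0\in(0,1]$, with the same dependence as $C$, such
that $\rho\le R_1:=2\|\rho_0\|_\infty+3$ for $t\le\min\{t_0,S\}$.
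\end{lemma}
\begin{proof}
(i) Take $R_0=R_*$, so that $R\equiv R_*$. By \eqref{low} and \eqref{Q},
$\int|U|Q\le C_*(1+A^2)\sqrt H$. Thus \eqref{first} gives
$E'+z/2\le C_*(1+A^2)^2$. After a constant is added, $E$ is comparable to
$1+A^2$. Gronwall's inequality therefore bounds $A^2(t)+\int_0^tz$ for
$t\le1$. By \eqref{second},
\[
 (\sigma H)'+\sigma\cD\le C_*A^2\sigma H+H\one_{\{t<1\}},
\]
so $\sup\sigma H+\int_0^S\sigma\cD\le C_*$. For $t\ge1$ use $A^4\le C_*H$
and $z\le C\cD$. This proves \eqref{apriori}. Estimate \eqref{uniform}
follows because $\dot u=v-\Gamma$ and
\begin{equation}\label{Gamma}
 \int\rho|\Gamma|^2\le CA^4,\qquad\|\Gamma\|_{H^1}^2\le C\|Q\|_2^2\le C_*A^2H .
\end{equation}

(ii) Suppose that $\rho\le R_1$ on $[0,t]$, with $t\le1$. On this interval,
(i), \eqref{low} and \eqref{UWp} give
$\|U\|_\infty\le C\|U\|_2^{1/3}\|U\|_{W^{1,4}}^{2/3}\le C(1+\cD)^{1/3}$.
Integrating along particle paths,
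\[
 \theta(\|\rho(t)\|_\infty)-\theta(\|\rho_0\|_\infty)
 \le C\Bigl(\int_0^ts(1+\cD)\,\mathrm ds\Bigr)^{1/3}\Bigl(\int_0^ts^{-1/2}\,\mathrm ds\Bigr)^{2/3}\le Ct^{1/3}.
\]
By \eqref{coeff}, the density cannot reach $R_1$ while $Ct^{1/3}<\mu$.
\end{proof}

\subsection{Density upper bound}

\begin{proof}[Proof of Proposition~\ref{prop}]
By Lemma~\ref{lem:cond}, it suffices to bound $R$ on $[t_0,S]$, and we know
that $A(t_0)+H(t_0)\le C$. Divide \eqref{second} by $R^NH$. Since $R$ is
nondecreasing,
\begin{equation}\label{logH}
 \frac{\log H(t)}{R(t)^N}+\int_{t_0}^t\frac{\cD}{R^NH}\le C\qquad(t_0\le t\le S).
\end{equation}
For $\delta\in(0,1)$ put
\[
 \ell=R\log R,\qquad\Lambda=\delta^2R^\gamma/\ell,\qquad Y=E+\Lambda .
\]
By Lemma~\ref{lem:moment}, $|E-A^2|\le A^2/2+C\exp(C\sqrt{\log R})$. As
$\gamma>1$, we can choose $R_0=R_0(\delta)\ge\max\{R_1,r_\lambda,1/\delta\}$
so large that $\Lambda$ is nondecreasing in time and
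\begin{equation}\label{Y}
 1\le\tfrac12(A^2+\Lambda)\le Y\le2(A^2+\Lambda),\qquad\Lambda\ge2 .
\end{equation}
Until $\delta$ is fixed, the constants do not depend on it.

\emph{Step 1: the excess is bounded by the dissipation.} We first
interpolate with a logarithmic loss, as in Desjardins~\cite{Des}. Let
$p=6+\log Y$ and $\vartheta=\frac12+\frac1{p-2}$. Then
$Y^{\vartheta/2}\le CY^{1/4}$, and $p\le CR^N$ by \eqref{low} and
\eqref{logH}. By \eqref{sobolev},
\[
 \|\rho v\|_4\le\|\rho v\|_2^{1-\vartheta}\|\rho v\|_p^\vartheta
 \le CR\sqrt p\,z^{(1-\vartheta)/2}\cD^{\vartheta/2}
 \le CR^NY^{1/4}\bigl(\sqrt z+\sqrt{\cD/Y}\bigr).
\]
Use \eqref{low} and \eqref{UWp}, together with $\sqrt H\le Y+H/Y$ and
$\sqrt{\cD/Y}\le H/Y+\cD/H$. This gives
\begin{equation}\label{remainder}
 Y^{1/2}\|U\|_2+Y^{-1/4}\|U\|_{W^{1,4}}\le CR^N\Bigl(Y+\frac zY+\frac{\cD}H\Bigr).
\end{equation}
Fix $N$ so that both \eqref{logH} and \eqref{remainder} hold. Apply
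Lemma~\ref{lem:log} with $r_2=R^{2N+1}Y^{-1/2}$ and
$r_1=R^{-4N-2}Y^{-1/2}$. By \eqref{UH1} and \eqref{remainder},
\[
 \|U\|_\infty\le C\sqrt{\ell z}+C\ell Y+CR^{-N-1}\Bigl(\frac zY+\frac{\cD}H\Bigr).
\]
Now $\sqrt{\ell z}\le\delta z/Y+\ell Y/\delta$ and $R^{-1}\le\delta$, while
$\ell Y/\delta\le2\ell A^2/\delta+2\delta R^\gamma$. Hence
\[
 \|U\|_\infty\le C\delta R^\gamma+C\delta\Bigl(\frac zY+\frac{\cD}{R^NH}\Bigr)+\frac C\delta\,\ell A^2 .
\]
If $C\delta\le1$, the first term is at most $R^\gamma$, and so
\begin{equation}\label{excess}
 \cU\le C\delta\Bigl(\frac zY+\frac{\cD}{R^NH}\Bigr)+\frac C\delta\,\ell A^2 .
\end{equation}

\emph{Step 2: the dissipation is bounded by the excess.} In \eqref{first}
we simply use $\int|U|Q\le C(\cU+R^\gamma)A^2$. By \eqref{Y},
$A^2/Y\le2$ and $R^\gamma/Y\le2\ell/\delta^2$. Division by $Y$ gives
\[
 (\log Y)'+\frac zY\le C\cU+\frac C{\delta^2}\,\ell A^2+2(\log\Lambda)' .
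\]
Since $Y\ge1$ and $\log Y(t_0)+\log\Lambda(t)\le C\log R(t)$,
\begin{equation}\label{zY}
 \int_{t_0}^t\frac zY\le C\log R(t)+C\int_{t_0}^t\cU+\frac C{\delta^2}\int_{t_0}^t\ell A^2 .
\end{equation}

\emph{Step 3: conclusion.} Integrate \eqref{excess} and insert \eqref{logH}
and \eqref{zY}. The finite quantity $\int_{t_0}^t\cU$ reappears with the
coefficient $C\delta$. Fix $\delta$ so small that it is absorbed; this also
fixes $R_0$. By Lemma~\ref{lem:max} and \eqref{viscosity},
\[
 c_\lambda R(t)\le\theta(R_0)+\int_{t_0}^t\cU\le C\log R(t)+C\int_{t_0}^tA^2R\log R .
\]
Thus $R\le y:=C+C\int_{t_0}^tA^2R\log R$, and $(\log\log y)'\le CA^2$. By
\eqref{basic}, $R\le C$.
\end{proof}

\section{Global strong solutions}\label{s:exist}

\subsection{Density and velocity derivatives}\label{ss:deriv}

\begin{lemma}\label{lem:deriv}
For a regular solution on $[0,S]$ with $S\le T$, the norms of $\rho$ and
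$u$ in \eqref{class} are bounded by a constant $C_T$, and
$\|u\|_{H^2}\le C_T\sqrt H$. Here $C_T$ depends only on $T,q,r$,
$\|\rho_0\|_{W^{1,q}}$ and the quantities in Theorem~\ref{thm1}, and $q$ may
be any exponent in $(2,\infty)$.
\end{lemma}
\begin{proof}
Let $\beta=e+\|U\|_{W^{1,q}}$ and $0<\vartheta<2/q$. Interpolating $\rho v$
in \eqref{UWp} between $L^2$ and a large $L^p$ gives
$\beta^2\le CH^\vartheta(1+\cD)^{1-\vartheta}$. So
$t^{1-\vartheta}\beta^2\le C(H+t+t\cD)$, which is integrable by
\eqref{apriori}. Taking $\vartheta>2-2/r$, H\"older's inequality gives
\begin{equation}\label{beta}
 \int_0^S(\beta^r+t\beta^2)\le C_T .
\end{equation}
The gradient of the identity $h\Dt\rho=-\rho(F+P)$ shows that
$\Xi=h\nabla\rho$ satisfies
\[
 \Dt\Xi_j+\partial_ju\cdot\Xi+d\,\Xi_j=-\rho\,\partial_j(F+P).
\]
Hence $\ddt\|\Xi\|_q\le C(1+\|\nabla u\|_\infty)\|\Xi\|_q+C\beta$. Moreover,
\begin{equation}\label{gradd}
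 h\nabla d=\nabla F+\nabla P-d\,\nabla h,
\end{equation}
and $\|d\|_\infty\le C\beta$. By \eqref{hodge} and \eqref{BKM},
\[
 \|u\|_{W^{2,q}}\le C\beta(1+\|\Xi\|_q),\qquad\|\nabla u\|_\infty\le C\beta\log(e+\|\Xi\|_q).
\]
Gronwall's inequality for $\log(e+\|\Xi\|_q)$ gives
$\|\rho\|_{W^{1,q}}\le C_T$. Then $\|u\|_{W^{2,q}}\le C_T\beta$ and
$\|\rho_t\|_2\le C_T$. From \eqref{gradd} and \eqref{UWp} with
$p=2q/(q-2)$ we get $\|u\|_{H^2}\le C_T\sqrt H$. The bounds on
$u_t=\dot u-u\cdot\nabla u$ follow from \eqref{apriori}, \eqref{Gamma} and
\eqref{beta}, since $\|u\cdot\nabla u\|_2\le\|Q\|_2$ and
$\|u\cdot\nabla u\|_{H^1}\le C(\|Q\|_2+\|u\|_{W^{2,q}})$.
\end{proof}

\subsection{Positive solutions and continuation}

\begin{lemma}\label{lem:regular}
Let $\lambda$ be smooth, let $\rho_0\in H^2$ have mass $M$ and positive
minimum, and let $u_0\in H^2$ satisfy the slip conditions. Then there is a
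solution that is regular on every interval $[0,S]$.
\end{lemma}
\begin{proof}
\emph{Local existence.} We freeze the coefficients at $t=0$. On $(0,T)$,
$T\le1$, put
\begin{align*}
 \|u\|_{\mathbb X}&=\|u\|_{L^\infty H^2\cap L^2H^3}+\|u_t\|_{L^\infty L^2\cap L^2V}+\|u_{tt}\|_{L^2V'},\\
 \|f\|_{\mathbb Y}&=\|f\|_{L^2H^1}+\|f_t\|_{L^2V'} .
\end{align*}
With $h_0=2\mu+\lambda(\rho_0)$, consider
\begin{equation}\label{linear}
 \int\rho_0u_t\cdot\zeta+a_{h_0}(u,\zeta)=\int f\cdot\zeta\quad(\zeta\in V),\qquad u(0)=u_0 .
\end{equation}
If $f(0)\in L^2$, this equation prescribes a value $u_t(0)\in L^2$. Solve
the time-differentiated problem for $u_t\in L^2V\cap H^1V'$ by Lions'
theorem on coercive parabolic problems~\cite{LM}, and integrate in time.
Lemma~\ref{lem:elliptic} bounds $u$ in $L^2H^3$, and interpolation bounds it
in $L^\infty H^2$. Thus \eqref{linear} has a unique solution, and
\[
 \|u\|_{\mathbb X}\le C_0\bigl(\|u_0\|_{H^2}+\|f(0)\|_2+\|f\|_{\mathbb Y}\bigr)
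\]
with $C_0$ independent of $T$.

Let $\mathbb B=\{w:\|w\|_{\mathbb X}\le\kappa,\ w(0)=u_0\}$. Given
$w\in\mathbb B$, solve $\rho_t+\diver(\rho w)=0$ with datum $\rho_0$, define
$h,P,\Phi$ from $\rho$, and let $u$ solve \eqref{linear} with
\[
 f=(\rho_0-\rho)w_t+\nabla((h-h_0)\diver w)-\rho w\cdot\nabla w-\nabla P+\rho\nabla\Phi .
\]
The value $f(0)$ does not depend on $w$. Take
$\kappa=C_0(\|u_0\|_{H^2}+\|f(0)\|_2+1)$, so that $\mathbb B$ contains the
solution of \eqref{linear} with zero force. The transport estimates and
interpolation give
\[
 \|\rho\|_{H^2}+\|\rho_t\|_{H^1}+\|1/\rho\|_\infty\le C_\kappa,\qquad
 \|(\rho-\rho_0,h-h_0)\|_{W^{1,4}}\le C_\kappa T^{1/2}.
\]
Functions in $W^{1,4}$ are multipliers of $H^1$ and $V'$, and
$\|\diver w\|_\infty\le C_\kappa\|w\|_{H^3}^{1/2}$. After an integration by
parts in the term $\rho w\cdot\nabla w_t$, we find
\[
 \|f\|_{H^1}+\|f_t\|_{V'}\le C_\kappa T^{1/2}\bigl(\|w\|_{H^3}+\|w_t\|_{H^1}+\|w_{tt}\|_{V'}\bigr)
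 +C_\kappa\bigl(1+\|w\|_{H^3}^{1/2}\bigr).
\]
So $\|f\|_{\mathbb Y}\le C_\kappa T^{1/4}$, and $w\mapsto u$ preserves
$\mathbb B$ for small $T$. The set $\mathbb B$ is convex and compact in
$C([0,T];H^1)$. If $w_j\to w$ there, the densities converge uniformly and
the forces converge weakly in $\mathbb Y$, so the map is continuous.
Schauder's theorem gives a regular solution. Its existence time depends on
the data only through upper bounds for $\|(\rho_0,u_0)\|_{H^2}$ and
$\|1/\rho_0\|_\infty$.

\emph{Continuation.} Suppose that a maximal solution exists only up to
$T^*<\infty$. Lemma~\ref{lem:deriv} with $q=4$ bounds $\|\nabla\rho\|_4$ and
$\int\|u\|_{W^{2,4}}\,\mathrm dt$, and hence $\|1/\rho\|_\infty$. It also
bounds $\|u\|_{H^2}$ on $[T^*/2,T^*)$. On that interval,
\eqref{strongform} gives
\[
 \ddt\|\nabla^2\theta(\rho)\|_2\le C(1+\|u\|_{W^{2,4}})\bigl(1+\|\nabla^2\theta(\rho)\|_2\bigr)+\|\nabla^2F\|_2,
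\]
and $\|\nabla^2F\|_2\le C(1+\sqrt{\cD})$ by \eqref{fluxell}. Here $C$ may
depend on the solution. So $\|\rho\|_{H^2}$ stays bounded, and the solution
extends past $T^*$, a contradiction.
\end{proof}

\subsection{Passage to vacuum and uniqueness}\label{ss:limit}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Existence.} By mollification and a partition of unity, choose smooth
$\lambda_\eps\ge\lambda$ with
$|\lambda_\eps-\lambda|+(1+r)|\lambda_\eps'-\lambda'|\le\eps\le1$. These
satisfy \eqref{viscosity} with common constants. Choose smooth positive
$\rho_{0,\eps}$ of mass $M$ that converge to $\rho_0$ in $W^{1,q}$. Define
$u_{0,\eps}\in V$ by
$\int(u_{0,\eps}-u_0)\cdot\zeta+\eps a_\mu(u_{0,\eps},\zeta)=0$ for
$\zeta\in V$. Then $u_{0,\eps}\to u_0$ in $V$, and by
Lemma~\ref{lem:elliptic} it lies in $H^2$ and satisfies the slip
conditions. Lemma~\ref{lem:regular} gives global regular solutions, for
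which Proposition~\ref{prop} and Lemma~\ref{lem:deriv} hold uniformly in
$\eps$.

In particular $\rho_\eps u_\eps$ is bounded in $L^\infty(0,T;H^1)$, and its
time derivative in $L^2(0,T;L^{3/2})$. By the Arzel\`a--Ascoli theorem,
along a subsequence and for all $0<t_1<T$,
\begin{gather*}
 \rho_\eps\to\rho\ \text{ in }C([0,T]\times\overline\Om),\qquad
 u_\eps\to u\ \text{ in }C([t_1,T];H^1),\\
 \rho_\eps u_\eps\to\rho u\ \text{ in }C([0,T];L^2).
\end{gather*}
Together with weak convergence of the derivatives, this lets us pass to the
limit in \eqref{model}--\eqref{boundary}. The bounds, including
\eqref{uniform}, persist by lower semicontinuity.

The gradient $\nabla\rho$ solves a transport equation with velocity in
$L^1(0,T;W^{1,\infty})$ and source in $L^1(0,T;L^q)$. Hence
$\rho\in C([0,T];W^{1,q})$. The field $\sqrt\rho\,u$ is continuous in $L^2$,
being the uniform limit of $\rho u/\sqrt{\rho+\delta}$ as
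$\delta\downarrow0$. The regularity of $\Phi$ follows from the Neumann
problem.

\emph{Uniqueness.} For two strong solutions with the same data, put
$\eta=\rho_1-\rho_2$, $w=u_1-u_2$ and $y=\int\rho_1|w|^2$. Since
$\rho_1w=\rho_1u_1-\rho_2u_2-\eta u_2$, we have $y(0+)=0$. From
$\eta_t+\diver(\eta u_2)=-\diver(\rho_1w)$ we get
$\ddt\|\eta\|_2\le C\|\nabla u_2\|_\infty\|\eta\|_2+C\|w\|_{H^1}$. So on
$[0,T]$,
\[
 \|\eta(t)\|_2^2\le Ct\int_0^t\|w\|_{H^1}^2 .
\]
Subtracting the two identities \eqref{weakform} with $\zeta=w$ gives
\[
 \tfrac12y'+a_{h_1}(w,w)=(\ff_{\rho_1}-\ff_{\rho_2})(w)
 -\int\bigl[(h_1-h_2)d_2\diver w+(\eta\dot u_2+\rho_1w\cdot\nabla u_2)\cdot w\bigr].
\]
As $\|\ff_{\rho_1}-\ff_{\rho_2}\|_{V'}\le C\|\eta\|_2$, it follows that
\[
 y'+c\|w\|_{H^1}^2\le C\|\nabla u_2\|_\infty\,y
 +Ct\bigl(1+\|\nabla u_2\|_\infty^2+\|\dot u_2\|_4^2\bigr)\int_0^t\|w\|_{H^1}^2 .
\]
Both coefficients are integrable by \eqref{class}. Gronwall's inequality
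gives $w=0$, and then $\eta=0$.
\end{proof}

\section{The hydrostatic state and large-time behavior}\label{s:decay}

In this section constants may also depend on $q$, $b_-$ and
$\|b\|_{W^{1,q}}$. We write $\eta=\rho-\rho_s$ and $\phi=\Phi-\Phi_s$.

\subsection{The stationary state}

\begin{lemma}[The stationary state]\label{lem:steady}
Problem \eqref{steady} has exactly one solution with
$0\le\rho_s\in L^\infty$. It satisfies $b_-\le\rho_s\le b_+$ and
$\|\rho_s\|_{W^{2,q}}\le C$.
\end{lemma}
\begin{proof}
Let $\mathfrak h(r)=\gamma r^{\gamma-1}/(\gamma-1)$. The problem
\begin{equation}\label{semilinear}
 -\Delta\Psi+\mathfrak h^{-1}(\Psi)=b,\qquad\partial_n\Psi=0,
\end{equation}
has the constant subsolution $\mathfrak h(b_-)$ and supersolution
$\mathfrak h(b_+)$, and hence a solution between them. By monotonicity it
has no other nonnegative solution. Then $\rho_s=\mathfrak h^{-1}(\Psi)$ and
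$\Phi_s=\Psi-\bar\Psi$ solve \eqref{steady} and have the stated bounds.

Let $(\rho,\Phi)$ be any solution with $0\le\rho\in L^\infty$. Then $P$ is
Lipschitz, so $\rho$ is H\"older continuous and
$\Phi\in C^2(\overline\Om)$. Let $x_0$ be a minimum point of $\Phi$. By the
Neumann condition, $\nabla\Phi(x_0)=0$ and $\Delta\Phi(x_0)\ge0$ even if
$x_0\in\partial\Om$. Thus $\rho(x_0)\ge b_-$. Consider the closed set on
which $\mathfrak h(\rho)-\Phi$ has the same value as at $x_0$. On it
$\rho\ge\rho(x_0)>0$. It is therefore also open in $\overline\Om$, because
$\mathfrak h(\rho)-\Phi$ is locally constant on $\{\rho>0\}$. So it is all
of $\overline\Om$, and $\mathfrak h(\rho)$ solves \eqref{semilinear}.
\end{proof}

\begin{lemma}[The force controls the density]\label{lem:static}
If $0\le\rho\le R_*$ and $\int\rho=M$, then
\[
 c\|\rho-\rho_s\|_2\le\|\ff_\rho\|_{V'}\le C\|\rho-\rho_s\|_2,
\]
with constants depending also on $R_*$.
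\end{lemma}
\begin{proof}
The upper bound holds because $\ff_{\rho_s}=0$. Both $(P-P_s)\eta$ and
$\mathcal P=P-P_s-\gamma\rho_s^{\gamma-1}\eta$ are comparable to $\eta^2$.
Take $\zeta=\nabla\phi/\rho_s\in V$, so that
$\|\zeta\|_{H^1}\le C\|\eta\|_2$. Since
$\nabla\Phi_s=\gamma\rho_s^{\gamma-2}\nabla\rho_s$,
\[
 (\ff_\rho-\ff_{\rho_s})(\zeta)=\int\frac{(P-P_s)\eta+\rho|\nabla\phi|^2}{\rho_s}
 -\int\frac{\mathcal P}{\rho_s^2}\nabla\rho_s\cdot\nabla\phi
 \ge(c-C\|\nabla\phi\|_\infty)\|\eta\|_2^2 .
\]
Also $\|\nabla\phi\|_\infty\le C\|\eta\|_4\le C\|\eta\|_2^{1/2}$. This
proves the lower bound when $\|\eta\|_2\le c_0$, for a small $c_0>0$.

If the lower bound failed in general, there would be densities $\rho_j$ and
profiles $b_j$, obeying the given bounds, with $\ff_{\rho_j}\to0$ in $V'$
and $\|\rho_j-\rho_{s,j}\|_2\ge c_0$. Along a subsequence, $b_j$ converges
uniformly to some $b\in W^{1,q}$, $\bar P_j$ converges, and the bounded
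fields $\rho_j\nabla\Phi_j$ converge in $V'$. The divergence maps $V$ onto
the mean-zero functions in $L^2$, so $P_j$ is Cauchy in $L^2$. Hence
$\rho_j$ converges in $L^2$ to a bounded nonnegative solution of
\eqref{steady} with profile $b$. The same reasoning applies to
$\rho_{s,j}$. By Lemma~\ref{lem:steady} the two limits agree, a
contradiction.
\end{proof}

\subsection{Exponential decay}

It suffices to prove \eqref{decay1}--\eqref{decay3} for the regular
solutions of Section~\ref{ss:limit}, uniformly in $\eps$. Indeed, they all
have the same hydrostatic state, and the bounds pass to the limit by lower
semicontinuity. By Proposition~\ref{prop}, $R$ is now bounded.

Since $\mathfrak h(\rho_s)-\Phi_s$ is constant and $\int\eta=0$, the
relative energy
\[
 \cE=\int\Bigl(\frac12\rho|u|^2+\frac{\mathcal P}{\gamma-1}+\frac12|\nabla\phi|^2\Bigr)
 \asymp\|\sqrt\rho\,u\|_2^2+\|\eta\|_2^2
\]
differs from the energy in \eqref{energyid} by a constant. So
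$\cE'=-A^2$.

Define $\zeta(t)\in V$ by $a_\mu(\zeta,\cdot)=\ff$. By
Lemma~\ref{lem:static}, $\ff(\zeta)\asymp\|\zeta\|_{H^1}^2\asymp\|\eta\|_2^2$.
Given $g\in L^2$, let $\chi\in V\cap H^2$ solve
$a_\mu(\chi,\cdot)=\int g\cdot(\cdot)$. Then $\int g\cdot\zeta=\ff(\chi)$,
and so
\[
 \int g\cdot\zeta_t=\int\bigl[Pu\cdot\nabla\diver\chi-(\gamma-1)Pd\diver\chi+\rho\Dt(\nabla\Phi\cdot\chi)\bigr]
 \le CA\|\chi\|_{H^2}\le CA\|g\|_2 .
\]
Thus $\|\zeta_t\|_2\le CA$. The quantity $I=\int\rho u\cdot\zeta$ satisfies
$|I|\le C\cE$ and, by \eqref{weakform},
\[
 I'=\ff(\zeta)-a_h(u,\zeta)+\int\rho u\cdot(\zeta_t+u\cdot\nabla\zeta)\ge c\|\eta\|_2^2-CA^2 .
\]
For a small $\delta>0$ we get $(\cE-\delta I)'\le-c(\cE-\delta I)$, and
hence $\cE\le Ce^{-ct}$.

For $t\ge1/2$, both $A$ and $H$ are bounded. Therefore
$A^2=\ff(u)-\int\rho\dot u\cdot u\le C\sqrt{\cE}$, and \eqref{second} gives
$z'+\cD\le Ce^{-ct}$. Since $z\le C\cD$,
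\begin{equation}\label{decay0}
 \|\eta\|_2^2+A^2+z+\int_t^\infty\cD\le Ce^{-ct}\qquad(t\ge1).
\end{equation}
By interpolation, $\eta$ decays exponentially in every $L^p$ with
$p<\infty$, and so does $\nabla\phi$ in $W^{1,p}$. The relative flux
$G=F+P_s$ satisfies $\|G\|_2\le C(A+\|\eta\|_2)$ and
\[
 \nabla G+\mu\nabla^\perp\omega=\rho\dot u-\eta\nabla\Phi_s-\rho\nabla\phi .
\]
Using \eqref{fluxell}, then \eqref{hodge}, then \eqref{fluxell} again, we
obtain
\begin{equation}\label{decayG}
 \|(G,\omega)\|_{H^1}\le Ce^{-ct},\quad\|u\|_{W^{1,p}}\le C_pe^{-c_pt},\quad
 \|(G,\omega)\|_{W^{1,q}}\le C(\sqrt{\cD}+e^{-ct}).
\end{equation}
With \eqref{Gamma} and $u_t=\dot u-u\cdot\nabla u$, this proves
\eqref{decay1} and \eqref{decay2}.

\subsection{Higher Sobolev norms and vacuum}\label{ss:positive}

Suppose that $\min\rho_0>0$. The function
$\xi=\theta(\rho)-\theta(\rho_s)$ satisfies
\begin{equation}\label{xi}
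 \Dt\xi+P-P_s=-G-u\cdot\nabla\theta(\rho_s).
\end{equation}
The right side is bounded in $L^1(0,\infty;L^\infty)$ by \eqref{beta},
\eqref{decay0} and \eqref{decayG}. Since $P-P_s$ has the sign of $\xi$, we
get $|\xi|\le C$, and so $\rho\ge c>0$. On the resulting range, the
function $\pi=(\theta^{-1})^\gamma$ satisfies $c\le\pi'\le C$ and
$|\pi''|\le C$. Thus \eqref{xi} is damped, and $\|\xi\|_\infty\le Ce^{-ct}$.

For $t\ge1$ put $X=\|\nabla\xi\|_q$ and
\[
 \beta=e^{-t}+\|\xi\|_\infty+\|(G,\omega,u)\|_{W^{1,q}},\qquad\text{so that}\qquad
 \int_1^\infty e^{ct}(\beta^2+t\beta)\le C .
\]
Lemma~\ref{lem:deriv} gives $X(1)\le C$. We have
$|\nabla(P-P_s)-\pi'(\theta(\rho))\nabla\xi|\le C|\xi|$. Hence the gradient
of \eqref{xi}, and \eqref{gradd} with $F+P=G+P-P_s$, give
\[
 X'+cX\le C\|\nabla u\|_\infty X+C\beta,\qquad\|u\|_{W^{2,q}}\le C(\beta+X+\beta X).
\]
Since $1/\beta\le e^t$, \eqref{BKM} yields
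$\|\nabla u\|_\infty\le Ct\beta\log(e+X)$. Gronwall's inequality for
$\log(e+X)$ shows that $X$ is bounded. Then $X'+cX\le Ct\beta$, and
therefore
\[
 \|\eta\|_{W^{1,q}}\le C\|\xi\|_{W^{1,q}}\le Ce^{-ct},\qquad
 \|u\|_{W^{2,q}}\le C(\beta+e^{-ct}),\qquad\|\nabla u\|_\infty\le Ct\beta .
\]
By \eqref{gradd} again,
\[
 \|u\|_{H^2}\le C\bigl(\|(G,\omega,\xi)\|_{H^1}+\|u\|_{W^{1,2q/(q-2)}}\bigr)\le Ce^{-ct}.
\]
The remaining terms in \eqref{decay3} are controlled by
$\|\rho_t\|_q\le C\|u\|_{W^{1,q}}$,
$\|u_t\|_2\le C\|\sqrt\rho\,u_t\|_2$,
$\|u_t\|_{H^1}\le\|\dot u\|_{H^1}+C\|u\|_{H^2}^2$ and
$\|\nabla\phi\|_{W^{2,q}}\le C\|\eta\|_{W^{1,q}}$.

Finally, suppose that $\rho_0(x_0)=0$, and consider the strong solution
itself. Since $\nabla u\in L^1(0,T;L^\infty)$, the density vanishes along
the particle path from $x_0$. By the Gagliardo--Nirenberg inequality,
\[
 \min\rho_s\le\|\eta\|_\infty\le C_r\|\eta\|_2^{\frac{r-2}{2r-2}}\|\nabla\eta\|_r^{\frac r{2r-2}} .
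\]
As $\|\eta\|_2\le Ce^{-ct}$, this gives
$1+\|\nabla\rho\|_r\ge C_r^{-1}e^{c_rt}$. Morrey's inequality also gives
$\bar\rho\le\|\rho-\bar\rho\|_\infty\le C_r\|\nabla\rho\|_r$. Together these
prove the first bound in \eqref{vacuum}. The second is Chebyshev's
inequality,
\[
 |\{\rho\le\eps\rho_s\}|\le(1-\eps)^{-2}b_-^{-2}\|\eta\|_2^2 .
\]
This completes the proof of Theorem~\ref{thm2}.\qed

\end{document}
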